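\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sqrti}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{The Converse of the Andreotti--Grauert Theorem\\ on Weakly $1$-Complete K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

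\begin{document}

\maketitle

\begin{abstract}
We prove that a weakly $1$-complete K\"ahler manifold $Y$ is $q$-complete if and only if it carries no nonzero closed positive current of bidimension $(q,q)$ with compact support. It follows that the converse of the Andreotti--Grauert vanishing theorem holds for these manifolds in every degree: $Y$ is $q$-complete as soon as the single group $H^q(Y,\Omega_Y^q)$ vanishes. For $q=1$ we prove the criterion by currents on every weakly $1$-complete complex manifold, K\"ahler or not. As an application, we characterize $q$-completeness for affine bundles and bundles of bounded symmetric domains whose Steinness was studied by Takakura.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}

Throughout, $Y$ is a connected complex manifold of dimension $n$, and $1\le q\le n$. A smooth function on $Y$ is \emph{$q$-convex} at a point if its Levi form has at least $n-q+1$ positive eigenvalues there. The manifold is \emph{$q$-complete} if some smooth exhaustion function is $q$-convex everywhere, and \emph{$q$-convex} if this holds outside a compact set. By Grauert \cite{Grauert}, the $1$-complete manifolds are the Stein manifolds. The importance of these notions comes from the following theorem.

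\begin{theorem}[Andreotti--Grauert {\normalfont\cite{AG}}]\label{thm:AG}
If $Y$ is $q$-complete, then $H^p(Y,\mathcal F)=0$ for every coherent analytic sheaf $\mathcal F$ and every $p\ge q$.
\end{theorem}

For $q=1$ the converse is classical. For $q\ge2$ it is a long-standing problem, because the vanishing of higher cohomology produces no functions. The converse holds for $q=n$ by Greene--Wu \cite{GW}, and for smoothly bounded domains in Stein manifolds by Eastwood--Vigna Suria \cite{EVS}. Its analogue for line bundles holds in some cases \cite{Matsumura,Yang}, but Ottem \cite{Ottem} showed that it fails in general.

We consider this problem when $Y$ is \emph{weakly $1$-complete}, that is, when $Y$ has a smooth plurisubharmonic exhaustion function. Examples include holomorphically convex manifolds, complex abelian Lie groups, and total spaces of seminegative vector bundles over compact manifolds. Disc bundles over compact K\"ahler manifolds are further examples \cite{DO}, as are bundles of bounded symmetric domains with reductive monodromy \cite{Seo}.

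Takakura \cite{Takakura} recently determined when certain ball bundles and affine bundles in this class are Stein. The answer is cohomological, and it is obtained from an explicit Levi form and the Demailly--P\u aun theorem \cite{DP} on the compact base. His examples also show that compact analytic subsets are not the only obstruction. For a general weakly $1$-complete manifold, the closest earlier result is the following.

\begin{theorem}[Sibony {\normalfont\cite[\S4]{Sibony}}]\label{thm:sibony}
A complex manifold with a continuous plurisubharmonic exhaustion function is Stein if and only if it carries no nonzero positive $\partial\overline\partial$-closed current of bidimension $(1,1)$ with compact support.
\end{theorem}

See \cite{ST,BM} for the related theory of minimal kernels. A $\partial\overline\partial$-closed current has no de Rham or Dolbeault class, so it is hard to exclude by cohomological hypotheses. We ask whether the obstructions can be taken to be \emph{closed}, and we ask this for all $q$.

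\subsection{$q$-Completeness of Weakly $1$-Complete K\"ahler Manifolds}

By a \emph{compact $q$-cycle} we mean a nonzero, $d$-closed, strongly positive current of bidimension $(q,q)$ with compact support. Integration over a compact analytic subset of dimension $q$ is the basic example.

\begin{theorem}\label{thm:main}
Let $(Y,\omega)$ be a weakly $1$-complete K\"ahler manifold.
\begin{enumerate}
\item $Y$ is $q$-complete if and only if it carries no compact $q$-cycle.
\item $Y$ is $q$-convex if and only if one compact subset of $Y$ contains the supports of all compact $q$-cycles.
\end{enumerate}
\end{theorem}

The proof gives more than $q$-completeness. The sum of the $q$ smallest eigenvalues of the Levi form of our exhaustion function is positive, where the eigenvalues are taken with respect to the given metric $\omega$.

A compact $q$-cycle pairs positively with $\omega^q$. This leads to the converse of Theorem~\ref{thm:AG}.

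\begin{theorem}\label{thm:converse}
For a weakly $1$-complete K\"ahler manifold $(Y,\omega)$, the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is $q$-complete;
\item $H^p(Y,\mathcal F)=0$ for every coherent analytic sheaf $\mathcal F$ and every $p\ge q$;
\item $H^q(Y,\Omega^q_Y)=0$;
\item the Dolbeault class of $\omega^q$ vanishes.
\end{enumerate}
\end{theorem}

There is also a purely topological sufficient condition.

\begin{corollary}\label{cor:top}
Let $(Y,\omega)$ be a weakly $1$-complete K\"ahler manifold. Suppose that $\omega^q$ is exact, as is the case when $H^{2q}(Y,\R)=0$. Then $Y$ is $q$-complete. In particular, it has the homotopy type of a CW complex of dimension at most $n+q-1$.
\end{corollary}

\subsection{Steinness without a K\"ahler Metric}

Example~\ref{ex:SL2} shows that Theorem~\ref{thm:main} fails for $q=2$ on non-K\"ahler manifolds. For $q=1$, however, no metric hypothesis is needed. A real $2$-form \emph{tames} the complex structure if its $(1,1)$-part is positive definite.

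\begin{theorem}\label{thm:nonkahler}
For any weakly $1$-complete complex manifold $Y$, the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is Stein;
\item the complex structure of $Y$ is tamed by an exact $2$-form;
\item $Y$ carries no compact $1$-cycle.
\end{enumerate}
Moreover, $Y$ is $1$-convex if and only if one compact subset contains the supports of all compact $1$-cycles.
\end{theorem}

Thus, for smooth exhaustion functions, the $\partial\overline\partial$-closed currents in Theorem~\ref{thm:sibony} can be replaced by closed ones. A precedent in dimension two is due to Canales Gonz\'alez \cite{Canales}. In a compact complex surface, the complement of a real-analytic Levi-flat hypersurface without invariant transverse measure has $1$-convex components.

\subsection{Ball Bundles and Affine Bundles}

Let $(X,\omega_X)$ be a compact K\"ahler manifold. We consider bundles $p\colon Y\to X$ of the following two types, each with a distinguished smooth section $s$.
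\begin{enumerate}
\item[(A)] $Y$ is the affine bundle defined by a parallel $(0,1)$-form $a$ with values in a Griffiths seminegative bundle $(E,h)$, and $\overline\partial s=a$; see \cite[\S3.3]{Takakura}.
\item[(B)] $Y$ is a flat bundle whose fibre is a bounded symmetric domain, and $s$ is a pluriharmonic section. Such a section exists when the monodromy is reductive \cite{Corlette,Sampson}.
\end{enumerate}
Let $\eta_s$ be the semipositive $(1,1)$-form on $X$ associated with $\xi\mapsto|\overline\partial s(\overline\xi)|^2$.

\begin{theorem}\label{thm:bundles}
In cases {\normalfont(A)} and {\normalfont(B)}, the manifold $Y$ is $q$-complete if and only if
\[
 \langle S,\eta_s\wedge\omega_X^{q-1}\rangle>0\qquad\text{for every compact $q$-cycle $S$ on $X$.}
\]
\end{theorem}

For $q=1$, this is a dual form of the Stein criteria in \cite[Theorems~1.4 and~1.8]{Takakura}. Other results on the intermediate convexity of such bundles can be found in \cite{ALS}. We do not address whether bundles with non-reductive monodromy are weakly $1$-complete, and we prove nothing about the converse of Theorem~\ref{thm:AG} without weak $1$-completeness.

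\paragraph*{Method.}
We construct functions by Hahn--Banach duality, in the tradition of Sullivan \cite{Sullivan} and Lamari \cite{Lamari}. Given a test form $\gamma$, we solve a Monge--Amp\`ere equation whose mass is concentrated on $\omega\wedge\gamma$. On compact manifolds this idea is due to Chiose \cite{Chiose} and Popovici \cite{Popovici}, and it refines the mass concentration of \cite{DP}. There the mixed volumes of the solution are cohomological constants, whereas here they must be estimated.

The absence of compact $q$-cycles gives a Poincar\'e inequality on all closed positive forms of bidimension $(q,q)$. This is a relative of Gromov's spectral estimate \cite{Gromov}. It shows that the $q$-th eigenvalue of $\eps\omega+\sqrti\,\partial\overline\partial u$ is at least of order $\eps^{1-1/q}$ on half of the prescribed mass. This gain exceeds the loss $\eps$. A weight in the estimate removes the Lelong numbers, so no induction on singular subvarieties is needed.

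\section{Preliminaries}

We normalize $d^c$ so that $dd^c=\sqrti\,\partial\overline\partial$. In this section $\omega$ is an arbitrary Hermitian metric on $Y$.

\subsection{$q$-subharmonic functions}

Let $\alpha$ be a real $(1,1)$-form with eigenvalues $\lambda_1\le\dots\le\lambda_n$ relative to $\omega$. For a complex tangent $q$-plane $\Pi$, let $\tr_\Pi\alpha$ be the trace of $\alpha|_\Pi$. Its minimum over $\Pi$ is $\lambda_1+\dots+\lambda_q$.

We call a smooth function $f$ \emph{$q$-subharmonic} if $\tr_\Pi dd^cf\ge0$ for all $\Pi$, and \emph{strictly $q$-subharmonic} if this inequality is always strict. Strictly $q$-subharmonic functions are $q$-convex. Unlike $q$-convex functions, they form a convex cone.

We write $\max_\eta$ for a regularized maximum \cite[Chapter~I, \S5]{DemaillyBook}. It is smooth, it is at least the maximum, and it ignores any argument lying at least $\eta$ below another one. The Levi form of $\max_\eta(f_1,\dots,f_k)$ is a convex combination of the forms $dd^cf_j$ plus a semipositive form. Hence $\max_\eta$ preserves lower bounds on $\tr_\Pi dd^c$.

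\subsection{Closed positive currents}

Positive always means strongly positive. A positive current of bidimension $(q,q)$ is therefore an integral of complex tangent $q$-planes against a positive measure. We say that a set \emph{carries} a current if it contains its support. The following maximum principle is well known.

\begin{lemma}\label{lem:max}
Let $S$ be a compact $q$-cycle and let $f$ be smooth near $\supp S$. If $f|_{\supp S}$ attains its maximum at $x_0$, then $f$ is not $q$-convex at $x_0$.
\end{lemma}

\begin{proof}
Suppose that it is. Choose coordinates $z$ centred at $x_0$ which diagonalize $dd^cf(x_0)$, and rescale them so that $n-q+1$ eigenvalues are large and positive. Then $f$ is strictly $q$-subharmonic for the Euclidean metric $\omega_0$ on a ball $\{|z|\le r\}$. So is $g=f-f(x_0)+\eta(r^2/2-|z|^2)$ for small $\eta>0$. We have $g(x_0)>0$, while $g<0$ on $\supp S$ near the boundary of the ball.

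Let $\zeta$ be a smooth convex function with $\zeta=0$ on $(-\infty,0]$ and $\zeta'>0$ on $(0,\infty)$. On the ball, $\langle S,dd^c\zeta(g)\wedge\omega_0^{q-1}\rangle$ is positive. It is also zero by Stokes' theorem, a contradiction.
\end{proof}

The next inequality is the way in which we use the absence of cycles.

\begin{lemma}\label{lem:poincare}
Let $W\subset Y$ be a compact set which carries no compact $q$-cycle. There is a constant $C$ such that
\[
 \int\psi^2\,S\wedge\omega^q\le C\int d\psi\wedge d^c\psi\wedge S\wedge\omega^{q-1}+C\int\psi^2\,|dS|\,\omega^n
\]
for every smooth real function $\psi$ supported in $W$ and every smooth positive $(n-q,n-q)$-form $S$ defined near $\supp\psi$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $(\psi_j,S_j)$ for which the left-hand side equals $1$ and both integrals on the right tend to $0$. A subsequence of $T_j=\psi_j^2S_j$ converges weakly to a nonzero positive current $T$ carried by $W$. We have
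\[
 dT_j=2\psi_j\,d\psi_j\wedge S_j+\psi_j^2\,dS_j .
\]
The second term tends to $0$ in mass. To treat the first, write $S_j$ pointwise as a positive combination of $q$-planes $\Pi$. On each of them, $d\psi_j\wedge d^c\psi_j\wedge\omega^{q-1}$ is a fixed multiple of the squared norm of $d\psi_j|_\Pi$. By the Cauchy--Schwarz inequality, the mass of the first term is at most
\[
 C\Bigl(\int\psi_j^2S_j\wedge\omega^q\Bigr)^{1/2}\Bigl(\int d\psi_j\wedge d^c\psi_j\wedge S_j\wedge\omega^{q-1}\Bigr)^{1/2}\longrightarrow0 .
\]
Thus $T$ is a compact $q$-cycle, a contradiction.
\end{proof}

\begin{lemma}[cf.\ Sullivan {\normalfont\cite{Sullivan}}]\label{lem:sullivan}
A compact set $W$ which carries no compact $1$-cycle carries no compact $k$-cycle for any $k\ge1$.
\end{lemma}

\begin{proof}
The positive currents of bidimension $(1,1)$ and mass $1$ carried by $W$ form a weakly compact convex set. It is disjoint from the closed subspace of all closed $2$-dimensional currents with compact support. The Hahn--Banach theorem gives a smooth real $2$-form $B$ which is positive on the former set and vanishes on the latter. By de Rham's theorem $B$ is exact, and it tames the complex structure along $W$.

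The restriction of $B$ to a complex $k$-plane at a point of $W$ is joined to that of $\omega$ by a segment of taming, hence nondegenerate, forms. So $B^k$ is positive on every such plane. Since $B^k$ is exact, $W$ carries no compact $k$-cycle.
\end{proof}

\subsection{The Dirichlet problem}

\begin{theorem}[Guan--Li {\normalfont\cite[Theorem~1.1]{GuanLi}}]\label{thm:GL}
Let $(\overline D,\omega)$ be a compact connected Hermitian manifold of dimension $n\ge2$ with nonempty smooth boundary. Let $\alpha$ be a smooth real $(1,1)$-form and let $\Psi>0$ be smooth on $\overline D\times\R$. Suppose that $\underline u\in C^\infty(\overline D)$ satisfies
\[
 \alpha+dd^c\underline u>0,\qquad(\alpha+dd^c\underline u)^n\ge\Psi(\cdot,\underline u)\,\omega^n .
\]
Then there is $u\in C^\infty(\overline D)$ with $u=\underline u$ on $\partial D$, $\alpha+dd^cu>0$, and $(\alpha+dd^cu)^n=\Psi(\cdot,u)\,\omega^n$.
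\end{theorem}

In our application $\Psi$ is nondecreasing in its last variable. The maximum principle then gives the \emph{comparison principle}: a subsolution which is at most $u$ on $\partial D$ is at most $u$ on $D$.

\section{Proofs of the main results}

Fix a smooth plurisubharmonic exhaustion function $\varphi$ on $Y$ and a Hermitian metric $\omega$. The main results are deduced from a statement about a single level set.

\begin{theorem}\label{thm:level}
Assume that $\omega$ is K\"ahler or that $q=1$. If the level set $Z=\{\varphi=c\}$ carries no compact $q$-cycle, then there is a smooth strictly $q$-subharmonic function in a neighbourhood of $Z$.
\end{theorem}

We prove this in \S\S\ref{subsec:common}--\ref{subsec:nonkahler}.

\subsection{Common setting and lemmas}\label{subsec:common}

We may assume that $Z\ne\varnothing$. Then $Y$ is noncompact. Otherwise $\varphi$ would be constant and $Z=Y$ would carry a compact $q$-cycle: take $\omega^{n-q}$ in the K\"ahler case, and apply Lemma~\ref{lem:sullivan} with $k=n$ when $q=1$. Open Riemann surfaces are Stein, so we also assume that $n\ge2$.

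By weak compactness of positive currents, there are $a<c<b$ such that $W=\{a\le\varphi\le b\}$ carries no compact $q$-cycle. We choose $b$ to be a regular value. It suffices to treat separately each of the finitely many components $D$ of $\{\varphi<b\}$ which meet $Z$. Such a component has nonempty smooth boundary. Choose $a<a'<c<b'<b$ and put
\[
 \rho=e^\varphi-e^b,\qquad L=D\cap\{a'\le\varphi\le b'\}.
\]
Thus $L$ is a compact neighbourhood of $Z\cap D$ in $D$. Let $\chi$ be a smooth function of $\varphi$, with values in $[0,1]$, which vanishes for $\varphi\le a$ and equals $1$ for $\varphi\ge a'$. Since $dd^c\rho\ge e^\varphi d\varphi\wedge d^c\varphi$, we have
\begin{equation}\label{eq:chi}
 d\chi\wedge d^c\chi\le C\,dd^c\rho\qquad\text{on }\overline D.
\end{equation}
Below, $C$ denotes constants depending only on the data fixed so far. Constants $C_\mu$ may also depend on a form $\mu$. Neither kind depends on $\eps$.

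Let $h\ge0$ solve $\tr_\omega dd^ch=-n$ on $D$ with zero boundary values, and fix $0<\eps_0\le1/2$ with $\eps_0h\le1/2$. For $0<\eps\le\eps_0$ we write
\[
 \omega_u=\eps\omega+dd^cu .
\]
Let $\cU$ be the set of $\omega$-plurisubharmonic functions $u$ on $D$ with $u\le1/2$ and $\sup_Lu\ge-1$. Since $D$ is connected, $\cU$ is relatively compact in $L^1_{\mathrm{loc}}(D)$.

\begin{lemma}\label{lem:solution}
Let $\mu\ge0$ be a smooth $(n,n)$-form of total mass $1$ supported in $L$. There is $N\ge1$ such that, for every $0<\eps\le\eps_0$, there are $m>0$ and $u\in C^\infty(\overline D)\cap\cU$ with
\begin{equation}\label{eq:MA}
 \omega_u>0,\qquad\omega_u^n=m\,e^{u/N}\mu+\tfrac12\eps^n\omega^n,\qquad u|_{\partial D}=0,
\end{equation}
and
\[
 \max_Lu=-1,\qquad\mu(\{u<-N\})\le\tfrac14,\qquad u\ge C_\mu|\log\eps|\,\rho .
\]
\end{lemma}

\begin{proof}
The integrals $\int|u|\,\mu$ are bounded on $\cU$. Choose $N\ge1$ to be at least four times this bound. Then $\mu(\{u<-N\})\le1/4$ for all $u\in\cU$.

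Fix $m>0$. The function $A\rho$ is a subsolution of \eqref{eq:MA} as soon as $A>0$ satisfies
\begin{equation}\label{eq:A}
 m\,e^{A\rho/N}\mu\le\tfrac12\eps^n\omega^n .
\end{equation}
This holds for large $A$, since $\rho<0$ on $L$. Theorem~\ref{thm:GL} gives a solution $u_m\ge A\rho$. As $\tr_\omega dd^cu_m>-n\eps$, we have $u_m\le\eps h\le1/2$. For $m'>m$, the comparison principle gives
\[
 u_m-N\log(m'/m)\le u_{m'}\le u_m .
\]
Hence $\max_Lu_m$ is continuous in $m$. For small $m$ the zero function is a subsolution, so $u_m\ge0$.

Suppose that $\max_Lu_m\ge-1$, so that $u_m\in\cU$. By the inequality of arithmetic and geometric means,
\[
 \tr_\omega\omega_{u_m}\ge n\,m^{1/n}\,e^{u_m/(nN)}\,(\mu/\omega^n)^{1/n}.
\]
Integrate over $L$. The integral of the left-hand side is bounded, by the compactness of $\cU$. The integral of the right-hand side is at least $m^{1/n}/C_\mu$, by Jensen's inequality. Thus $m\le C_\mu$.

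It follows that $\max_Lu_m=-1$ for some $m\le C_\mu$. For this $m$, inequality \eqref{eq:A} holds with $A=C_\mu|\log\eps|$, after enlarging $C_\mu$.
\end{proof}

Our goal is to prove the following estimate for these solutions, with $C_0$ independent of $\mu$ and $\eps$:
\begin{equation}\label{eq:key}
 \int_L|u|^{1/2}\,\omega_u^{n-q}\wedge\omega^q\le C_0\,\eps^{1-q}\,m .
\end{equation}
We first show that it suffices.

\begin{proposition}\label{prop:duality}
Suppose that there is a constant $C_0$ for which one of the following holds:
\begin{enumerate}
\item[(a)] there is $\eps_1>0$ such that \eqref{eq:key} holds for all $\mu$ and all $\eps\le\eps_1$;
\item[(b)] $q=1$, and for each $\mu$ the estimate \eqref{eq:key} holds for all sufficiently small $\eps$.
\end{enumerate}
Then there is a smooth strictly $q$-subharmonic function near $Z\cap D$.
\end{proposition}

\begin{proof}
\emph{Step 1: two convex sets.}
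Choose finitely many concentric coordinate balls $U_i\Subset U_i'\Subset U_i''\Subset\operatorname{int}L$ such that the $U_i$ cover $Z\cap D$. Let $B_i(x,r)$ denote Euclidean balls in the $i$-th chart. Fix $r_0<1/e$ with $B_i(x,2r_0)\subset U_i''$ for all $x\in\overline{U_i'}$.

The mean value of a plurisubharmonic function over a ball of radius $r$ is convex in $\log r$. Together with the compactness of $\cU$, this gives $K\ge1$ such that the mean of $1-u$ over $B_i(x,r)$ is at most $K|\log r|$, for all $u\in\cU$, $x\in\overline{U_i'}$ and $r\le r_0$.

Put $\theta=1-\frac1{2q}$. Let $\cV$ be the set of $\omega$-plurisubharmonic functions $v\le0$ on $D$ such that the mean of $|v|$ over each of these balls is at most $K|\log r|^\theta$. This set is convex and compact in $L^1_{\mathrm{loc}}(D)$.

Let $\Gamma$ be the set of smooth positive $(n-1,n-1)$-forms $\gamma$ supported in $L$ such that $\int\omega\wedge\gamma=1$ and
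\begin{equation}\label{eq:Gamma}
 \sqrti\,\xi\wedge\overline\xi\wedge\gamma\le\frac2{2q-1}\,\omega\wedge\gamma\qquad\text{for all unit $(1,0)$-covectors $\xi$.}
\end{equation}
Here $\omega=\sqrti\sum\xi_j\wedge\overline\xi_j$ for an orthonormal coframe. The set $\Gamma$ is convex. Suppose that $\alpha\ge0$ has eigenvalues $\lambda_1\le\dots\le\lambda_n$, and diagonalize it. By \eqref{eq:Gamma}, the first $q-1$ directions account for at most the fraction $\frac{2q-2}{2q-1}$ of $\omega\wedge\gamma$. Hence
\begin{equation}\label{eq:trace}
 \alpha\wedge\gamma\ge\frac{\lambda_q}{2q-1}\,\omega\wedge\gamma .
\end{equation}

\emph{Step 2: a function for each test form.}
Let $\gamma\in\Gamma$, put $\mu=\omega\wedge\gamma$, and take a solution $u$ from Lemma~\ref{lem:solution} which satisfies \eqref{eq:key}. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $\omega_u$. On $G=L\cap\{u\ge-N\}$ we have
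\[
 \mu\le\frac em\,\omega_u^n\le\frac em\binom nq\lambda_q^q\;\omega_u^{n-q}\wedge\omega^q .
\]
With $C_1=e\binom nqC_0$, estimate \eqref{eq:key} therefore gives
\[
 \int_G|u|^{1/2}\lambda_q^{-q}\,\mu\le C_1\eps^{1-q}.
\]
Since $\mu(G)\ge3/4$, Chebyshev's inequality yields a set $G'\subset G$ with $\mu(G')\ge1/2$ on which
\begin{equation}\label{eq:gain}
 \lambda_q\ge(4C_1)^{-1/q}\,\eps^{1-1/q}\,|u|^{1/(2q)} .
\end{equation}

Set $v=-(1-u)^\theta$. This is a convex increasing function of $u$, and its derivative is at most $2$. Thus
\[
 dd^cv\ge\theta(1-u)^{-1/(2q)}\omega_u-2\eps\omega .
\]
In particular $v$ is $\omega$-plurisubharmonic, and Jensen's inequality shows that $v\in\cV$. On $L$ we have $u\le-1$, so the coefficient of $\omega_u$ is at least $\frac14|u|^{-1/(2q)}$. From \eqref{eq:trace} and \eqref{eq:gain} we obtain
\[
 \int v\,dd^c\gamma=\int dd^cv\wedge\gamma\ge c_1\eps^{1-1/q}-2\eps,
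\]
where $c_1>0$ depends only on $n$, $q$ and $C_0$.

In case (a), fix one $\eps\le\eps_1$ for which the right-hand side is positive. In case (b), take $\eps\le c_1/4$ small enough for the given $\gamma$. In both cases there is $\delta>0$ such that every $\gamma\in\Gamma$ admits some $v\in\cV$ with $\int v\,dd^c\gamma\ge\delta$.

This pairing is affine in each variable and continuous in $v$, and $\cV$ is compact. The minimax theorem therefore gives a single $v\in\cV$ such that
\begin{equation}\label{eq:minimax}
 \int v\,dd^c\gamma\ge\delta\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

\emph{Step 3: regularization.}
We use the method of \cite{Demailly92,BK}. Let $\varrho_r$ be a standard radial mollifier supported in the ball of radius $r$, and put $v_i=v*\varrho_r$ in the $i$-th chart.

Let $\Pi$ be a complex $q$-plane at $x\in\overline{U_i'}$. Let $\gamma_0$ be the positive form with constant coefficients such that, at $x$, the product $\alpha\wedge\gamma_0$ is $\tr_\Pi\alpha$ times Lebesgue measure for every $(1,1)$-form $\alpha$. At $x$ it satisfies \eqref{eq:Gamma} with the strictly smaller constant $1/q$. Hence, for small $r$, the form $\gamma=\varrho_r(\cdot-x)\gamma_0$ satisfies \eqref{eq:Gamma}, and $\int\omega\wedge\gamma\to q$ as $r\to0$. Both statements are uniform in $x$ and $\Pi$. By \eqref{eq:minimax},
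\begin{equation}\label{eq:local}
 \tr_\Pi dd^cv_i(x)=\int v\,dd^c\gamma\ge\delta/2
\end{equation}
for all sufficiently small $r$.

We claim that $v_i-v_j\to0$ uniformly on $\overline{U_i'}\cap\overline{U_j'}$ as $r\to0$. Choose $C$ so that $\widetilde v=v+C|z|^2$ is plurisubharmonic on $U_i''$, and put $M(t)=\sup_{B_i(x,t)}\widetilde v$. This function is increasing and convex in $\log t$. It satisfies $M(r_0)\le C$ and $M(t)\ge-K|\log t|^\theta$. For fixed $\Lambda>1$, convexity gives
\[
 M(\Lambda r)-M(r/\Lambda)\le2\log\Lambda\cdot\frac{M(r_0)-M(r/\Lambda)}{\log(r_0\Lambda/r)}=O(|\log r|^{\theta-1})\longrightarrow0 .
\]
The function $M(2r)-\widetilde v$ is nonnegative and superharmonic on $B_i(x,2r)$. Apply the mean value inequality on $B_i(y,3r/2)$ for $y\in B_i(x,r/2)$; these balls contain $B_i(x,r)$. We get
\[
 0\le M(2r)-(\widetilde v*\varrho_r)(x)\le C\bigl(M(2r)-M(r/2)\bigr).
\]
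Thus $v_i(x)=\sup_{B_i(x,tr)}v+o(1)$ for every fixed $t>0$, uniformly in $x$. Since $B_i(x,r/\Lambda)\subset B_j(x,r)\subset B_i(x,\Lambda r)$ for a fixed $\Lambda$, the claim follows.

Choose $\tau_i\in C_c^\infty(U_i')$ with $0\le\tau_i\le1$ and $\tau_i=1$ on $U_i$. Fix $\eta>0$ so small that $\eta\,|\tr_\Pi dd^c\tau_i|\le\delta/4$ for all $i$ and $\Pi$. Then take $r$ so small that \eqref{eq:local} holds and $|v_i-v_j|<\eta/2$ on overlaps. On $\bigcup U_i$ define
\[
 f(x)=\max\nolimits_{\eta/4}\{v_i(x)+\eta\tau_i(x);\ x\in U_i'\}.
\]
The $i$-th entry is ignored near $\partial U_i'$, so $f$ is smooth. It satisfies $\tr_\Pi dd^cf\ge\delta/4$ for all $\Pi$.
\end{proof}

Both proofs of \eqref{eq:key} use the same two weights. Fix a smooth nonincreasing function $\kappa\colon\R\to[0,\infty)$ with
\[
 \kappa(t)=0\quad(t\ge-\tfrac14),\qquad\kappa(t)=|t|^{1/4}\quad(t\le-1).
\]
The functions $(\kappa')^2$ and $(\kappa^2)''$ are $O(|t|^{-3/2})$ at $-\infty$, so they are integrable. We can therefore fix a smooth convex function $F$, vanishing on $[-\frac18,\infty)$, such that
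\[
 F''\ge(\kappa')^2+|(\kappa^2)''|\qquad\text{and $F'$ is bounded.}
\]
Then $F'\le(\kappa^2)'\le0$. The functions $\kappa(u)$ and $F(u)$ have compact support in $D$, and
\begin{align}
 dd^cF(u)&=F''(u)\,du\wedge d^cu-|F'(u)|\,(\omega_u-\eps\omega),\label{eq:F}\\
 dd^c\bigl(\kappa(u)^2\bigr)&\ge-F''(u)\,du\wedge d^cu-|F'(u)|\,\omega_u .\label{eq:kappa}
\end{align}
Finally, put $\psi=\chi\,\kappa(u)$. This function is supported in $W$, and $\psi^2=|u|^{1/2}$ on $L$. By \eqref{eq:chi},
\begin{equation}\label{eq:psi}
 d\psi\wedge d^c\psi\le2F''(u)\,du\wedge d^cu+C\,\kappa(u)^2\,dd^c\rho .
\end{equation}

\subsection{The K\"ahler case}

\begin{proposition}\label{prop:kahler}
If $\omega$ is K\"ahler, then condition {\normalfont(a)} of Proposition~\ref{prop:duality} holds.
\end{proposition}

\begin{proof}
For $0\le k\le n-1$, the form $R_k=\omega_u^k\wedge\omega^{n-1-k}$ is closed and positive. Define
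\[
 G_k=\int_DF''(u)\,du\wedge d^cu\wedge R_k,\qquad E_k=\int_D|F'(u)|\,\omega_u^k\wedge\omega^{n-k},
\]
the latter also for $k=n$. By \eqref{eq:F} and Stokes' theorem,
\[
 E_{k+1}-\eps E_k=G_k\ge0 .
\]
Since $F'$ is bounded and $u\le1/2$, equation \eqref{eq:MA} gives $E_n\le C(m+\eps^n)$. Consequently
\begin{equation}\label{eq:chain}
 G_k\le E_{k+1}\le\eps^{k+1-n}E_n\le C\eps^{k+1-n}(m+\eps^n).
\end{equation}
As $\rho\le0$ on $D$, integration by parts and \eqref{eq:kappa} give
\begin{equation}\label{eq:rho}
 \int_D\kappa(u)^2\,dd^c\rho\wedge R_k=\int_D\rho\;dd^c\bigl(\kappa(u)^2\bigr)\wedge R_k\le\max_D|\rho|\,(G_k+E_{k+1}).
\end{equation}

Apply Lemma~\ref{lem:poincare} to $\psi$ and the closed form $S=\omega_u^{n-q}$. We have $S\wedge\omega^{q-1}=R_{n-q}$. By \eqref{eq:psi}, \eqref{eq:chain} and \eqref{eq:rho} with $k=n-q$,
\[
 \int_L|u|^{1/2}\,\omega_u^{n-q}\wedge\omega^q\le C\int_Dd\psi\wedge d^c\psi\wedge R_{n-q}\le C\eps^{1-q}(m+\eps^n).
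\]

It remains to show that $m\ge\eps^n$. Recall that $\kappa(u)\ge1$ on $L$. The usual Poincar\'e inequality on $D$ and \eqref{eq:chain} with $k=0$ give
\[
 0<\int_L\omega^n\le\int_D\kappa(u)^2\,\omega^n\le CG_0\le C\eps\,(\eps^{-n}m+1).
\]
Hence $m\ge\eps^n$ whenever $\eps$ is below a threshold independent of $\mu$.
\end{proof}

\subsection{The non-K\"ahler case}\label{subsec:nonkahler}

\begin{proposition}\label{prop:hermitian}
If $q=1$, then condition {\normalfont(b)} of Proposition~\ref{prop:duality} holds for every Hermitian metric $\omega$.
\end{proposition}

\begin{proof}
We fix $\mu$. The symbol $o(1)$ refers to $\eps\to0$ and need not be uniform in $\mu$.

\emph{Step 1: the torsion is negligible.}
By Lemma~\ref{lem:solution}, we have $u\ge A\rho$ with $A=C_\mu|\log\eps|\ge1$. Put $\Sigma=\{u\le-1/8\}$, and consider
\[
 \widetilde u=\max\nolimits_{1/16}\bigl(u,\ 3A\rho+\tfrac18\bigr).
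\]
On $\Sigma$ we have $3A\rho+\frac18\le3u+\frac18\le u-\frac18$, so $\widetilde u=u$ near $\Sigma$. Near $\partial D$ we have $\widetilde u=3A\rho+\frac18$. Thus $\widetilde u$ extends to a smooth $\omega$-plurisubharmonic function which is bounded by $CA$ on a fixed neighbourhood of $\overline D$. The Chern--Levine--Nirenberg inequalities \cite[Chapter~III, \S3]{DemaillyBook}, applied in finitely many charts, give
\[
 \int_\Sigma\omega_u^k\wedge\omega^{n-k}\le CA^k\qquad(0\le k\le n).
\]

Let $R=\omega_u^k\wedge(dd^c\rho)^{n-1-k}$ with $0\le k\le n-1$. We have $d\omega_u=\eps\,d\omega$, and the coefficients of a positive form are bounded by a constant times its trace. Therefore $dR$, $d^cR$ and $dd^cR$ have mass at most $C\eps A^n$ on $\Sigma$.

Now let $H$ be a $C^{1,1}$ function supported in $\Sigma$ with $|H|\le CA^{n+1}$, and let $g=1$ or $g=\rho$. Since $\eps A^{2n+1}\to0$,
\begin{equation}\label{eq:parts}
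 \int_Dg\;dd^cH\wedge R=\int_DH\,dd^c(gR)=\int_DH\,dd^cg\wedge R+o(1).
\end{equation}

\emph{Step 2: the estimate up to an error.}
Take $R=\omega_u^{n-1}$. Applying \eqref{eq:parts} with $(g,H)=(1,F(u))$ and using \eqref{eq:F}, we find
\[
 \int_DF''(u)\,du\wedge d^cu\wedge R\le\int_D|F'(u)|\,\omega_u^n+o(1)\le Cm+o(1).
\]
Applying it with $(g,H)=(\rho,\kappa(u)^2)$ and using \eqref{eq:kappa}, we then find
\[
 \int_D\kappa(u)^2\,dd^c\rho\wedge R\le Cm+o(1).
\]
Step~1 also gives $\int\psi^2|dR|\,\omega^n=o(1)$. Lemma~\ref{lem:poincare} and \eqref{eq:psi} now yield
\begin{equation}\label{eq:almost}
 \int_L|u|^{1/2}\,\omega_u^{n-1}\wedge\omega\le Cm+o(1),
\end{equation}
with $C$ independent of $\mu$. It remains to show that $m$ stays bounded away from $0$ as $\eps\to0$.

\emph{Step 3: $\int_L(dd^c\rho)^n>0$.}
Let $U=D\cap\{a'<\varphi<b'\}$, and let $k$ be the largest rank of $dd^c\rho$ on $U$. Suppose that $k<n$. Since $dd^c\rho\ge e^\varphi d\varphi\wedge d^c\varphi$, the covector $\partial\varphi$ vanishes on the kernel of $dd^c\rho$. Hence $d\varphi\wedge(dd^c\rho)^k=0$ on $U$.

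For a suitable $\zeta\ge0$ in $C_c^\infty((a',b'))$, the form $\zeta(\varphi)(dd^c\rho)^k$ on $U$ is therefore a compact $(n-k)$-cycle carried by $W$. This contradicts Lemma~\ref{lem:sullivan}.

\emph{Step 4: a lower bound for $m$.}
We follow the integration by parts of B\l ocki \cite{Blocki}. Put $w=\max(-u-\frac18,0)$. For $1\le j\le n$, the function $w^{j+1}$ is $C^{1,1}$, and
\[
 dd^c(w^{j+1})\ge-(j+1)\,w^j\,\omega_u .
\]
Apply \eqref{eq:parts} with $g=\rho$, $H=w^{j+1}$ and $R=\omega_u^{n-j}\wedge(dd^c\rho)^{j-1}$. This gives
\[
 \int_Dw^{j+1}\,\omega_u^{n-j}\wedge(dd^c\rho)^j\le C\int_Dw^j\,\omega_u^{n-j+1}\wedge(dd^c\rho)^{j-1}+o(1).
\]
We combine these $n$ inequalities. Since $w\ge7/8$ on $L$ and $we^{u/N}\le N$, we obtain
\[
 \Bigl(\frac78\Bigr)^{n+1}\int_L(dd^c\rho)^n\le C\int_Dw\,\omega_u^n+o(1)\le CNm+o(1).
\]
The number $N$ does not depend on $\eps$, so Step~3 gives $\liminf_{\eps\to0}m>0$. For small $\eps$, the error in \eqref{eq:almost} is therefore at most $m$. Thus \eqref{eq:key} holds with $C_0=C+1$, where $C$ is the constant in \eqref{eq:almost}.
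\end{proof}

Propositions~\ref{prop:duality}, \ref{prop:kahler} and~\ref{prop:hermitian} complete the proof of Theorem~\ref{thm:level}.

\subsection{Construction of exhaustion functions}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:nonkahler}]
Assume that $\omega$ is K\"ahler or that $q=1$. By Lemma~\ref{lem:max}, a $q$-complete manifold carries no compact $q$-cycle. If an exhaustion function $f$ is $q$-convex on $\{f>t\}$, the same lemma shows that $\{f\le t\}$ carries all compact $q$-cycles. This proves that the conditions are necessary.

Conversely, suppose that no level set $\{\varphi=c\}$ with $c\ge c_0$ carries a compact $q$-cycle. Fix such a $c$ and put $t=\varphi-c$. By Theorem~\ref{thm:level}, there are $0<\eta\le1$ and a strictly $q$-subharmonic function $f_c$ near $\{|t|\le2\eta\}$. Choose $A$ with $A\eta\ge2\max_{|t|\le2\eta}|f_c|+4$, and define on this set
\[
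 g_c=\max\nolimits_1\bigl(f_c+At+A\eta,\ 0,\ 2At\bigr).
\]
Then $g_c=0$ for $t\le-3\eta/2$, and $g_c=2At$ for $t\ge3\eta/2$. For $|t|\le\eta/2$ we have $g_c=f_c+At+A\eta$. Thus $g_c$ extends to a smooth nonnegative $q$-subharmonic function on $Y$. It vanishes on $\{\varphi\le c-2\}$ and is strictly $q$-subharmonic on $\{|t|<\eta/2\}$.

Choose a discrete set of values $c_j\ge c_0$ such that the corresponding sets $\{|t|<\eta/2\}$ cover $\{\varphi\ge c_0\}$. The sum $\varphi+\sum_jg_{c_j}$ is locally finite. It is an exhaustion function which is strictly $q$-subharmonic, hence $q$-convex, on $\{\varphi\ge c_0\}$. Taking $c_0$ large proves the criterion for $q$-convexity, and taking $c_0=\min\varphi$ proves the criterion for $q$-completeness.

It remains to consider condition (2) of Theorem~\ref{thm:nonkahler}. A Stein manifold is tamed by $dd^cf$ for any smooth strictly plurisubharmonic function $f$. An exact taming form pairs to zero with closed currents of compact support, so it excludes compact $1$-cycles.
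\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:AG}, and (2)$\Rightarrow$(3)$\Rightarrow$(4) is clear. Suppose that $\omega^q=\overline\partial\beta$ for a smooth $(q,q-1)$-form $\beta$. For reasons of bidegree, a compact $q$-cycle $S$ would satisfy
\[
 0<\langle S,\omega^q\rangle=\langle S,d\beta\rangle=0 .
\]
Hence there is no such cycle, and Theorem~\ref{thm:main} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
If $\omega^q$ is exact, the same pairing excludes compact $q$-cycles, so $Y$ is $q$-complete. Perturb a $q$-convex exhaustion function to a Morse function which is still $q$-convex. Suppose that its real Hessian at a critical point is negative definite on a real subspace $V$. The Levi form is then negative definite on the largest complex subspace of $V$, whose complex dimension is at least $\dim_\R V-n$. So every index is at most $n+q-1$.
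\end{proof}

\begin{example}\label{ex:SL2}
There is a weakly $1$-complete complex manifold which carries no compact $2$-cycle and is not $2$-complete.
\end{example}

\begin{proof}
Let $X$ be the quotient of $\mathrm{SL}_2(\C)$ by a cocompact lattice, and let $Y=X\times\C$, with coordinate $t$ on the second factor. The function $|t|^2$ is a plurisubharmonic exhaustion. Since $Y$ contains a compact threefold, Lemma~\ref{lem:max} shows that it is not even $3$-complete.

There is a holomorphic coframe $\theta_1,\theta_2,\theta_3$ on $X$ satisfying $d\theta_1=\theta_2\wedge\theta_3$ and its cyclic permutations. For $\omega_X=\sqrti\sum\theta_j\wedge\overline\theta_j$, the form $\omega_X^2=2\sum d\theta_j\wedge d\overline\theta_j$ is exact. A compact $2$-cycle $S$ on $Y$ would thus vanish on $\omega_X^2$. By positivity, it would also vanish on $|t|^2dd^c\omega_X$. Integration by parts then gives $\langle S,dd^c|t|^2\wedge\omega_X\rangle=0$. Hence $\langle S,(\omega_X+dd^c|t|^2)^2\rangle=0$, which is impossible.
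\end{proof}

\subsection{Fibre bundles}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Let $\Phi$ be the squared fibrewise distance from $s$, measured by $h$ in case (A) and by the Bergman metric in case (B). It is a smooth exhaustion function. We claim that it is plurisubharmonic and has the following property:
\begin{itemize}
\item[$(*)$] if $dd^c\Phi$ vanishes on a complex tangent line $\ell$, then $dp$ is injective on $\ell$ and $\eta_s$ vanishes on $dp(\ell)$.
\end{itemize}

In case (A), Takakura \cite[\S3.3]{Takakura} shows that $dd^c\Phi-p^*\eta_s$ is semipositive and is positive definite on vertical vectors. This implies the claim.

In case (B), write a holomorphic disc in a flat trivialization as $t\mapsto(x(t),w(t))$. Both $s\circ x$ and $w$ are harmonic maps into the fibre, which is simply connected and nonpositively curved. The second variation formula for the squared distance gives
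\[
 \Delta\bigl(\Phi(x,w)\bigr)\ge2\,|P\,d(s\circ x)-dw|^2,
\]
where $P$ is parallel transport along the geodesic joining the two points. So $\Phi$ is plurisubharmonic. The maps $P$ and $dw$ are complex linear. Where the left-hand side vanishes, $d(s\circ x)$ is therefore complex linear, and $dx=0$ forces $dw=0$. This proves $(*)$.

It follows that $\omega=dd^c\Phi+p^*\omega_X$ is a K\"ahler form, so Theorem~\ref{thm:main} applies to $Y$. Let $T$ be a compact $q$-cycle on $Y$. By Stokes' theorem, $\langle T,dd^c\Phi\wedge\omega^{q-1}\rangle=0$. Hence $dd^c\Phi$ vanishes on almost all of the $q$-planes making up $T$. By $(*)$, the current $S=p_*T$ is a compact $q$-cycle on $X$ with $\langle S,\eta_s\wedge\omega_X^{q-1}\rangle=0$.

Conversely, let $S$ be a compact $q$-cycle on $X$ with this property. Then $\overline\partial s$ vanishes on almost all of its $q$-planes, so $ds$ is injective and complex linear on them. Thus $s_*S$ is a compact $q$-cycle on $Y$. The assertion now follows from Theorem~\ref{thm:main}.
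\end{proof}

\end{document}
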